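\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\G}{\mathcal G}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Compact Riesz commutators via convexity]{Compactness of Riesz transform commutators on stratified Lie groups via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Duong, Li and Wu proved that the commutator $[b,R_j]$ with a Riesz transform on a stratified Lie group is compact on $L^p_w$, where $1<p<\infty$ and $w\in A_p$, exactly when $b$ lies in the BMO closure of $C_0^\infty$. We give a short proof. Compactness of $[b,R_j]$ forces convex combinations of smoothed truncations of $b$ to converge to $b$ in BMO, by Mazur's lemma. No description of VMO by vanishing oscillation is needed. We also obtain their twisted truncated sector directly from the sign of the kernel on one horizontal line.
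\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The commutator of a singular integral $T$ with a function $b$ is
\[
[b,T]f=b\,Tf-T(bf).
\]
For the Riesz transforms on $\mathbb R^n$, Coifman, Rochberg and Weiss \cite{CRW} characterised its boundedness on $L^p$ by the condition $b\in\BMO$. Uchiyama \cite{U} characterised its compactness by $b\in\VMO$, where $\VMO$ denotes the closure of $C_0^\infty$ in $\BMO$.

Let $\G$ be a stratified Lie group of homogeneous dimension $Q$, with sub-Laplacian $\Delta=X_1^2+\dots+X_n^2$. Let $K_j$ be the kernel of the Riesz transform $R_j=X_j(-\Delta)^{-1/2}$. The boundedness theorem was carried over to $\G$ in \cite{DLLW,DLLWW}, and the compactness theorem by Chen, Duong, Li and Wu \cite{CDLW}. The aim of this paper is to give a simpler proof of the two results of \cite{CDLW}, which we now state. The notation is explained in Section \ref{S2}.

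\begin{theorem}\label{thm0}
Let $1\le j\le n$. There are constants $r_o,C,\kappa>0$ such that every $g\in\G$ has a connected open ``twisted truncated sector'' $G_g$ with $\inf_{g'\in G_g}\rho(g,g')=r_o$ and
\[
K_j(g_1,g_2)\ge C\rho(g_1,g_2)^{-Q},\qquad -K_j(g_2,g_1)\ge C\rho(g_1,g_2)^{-Q}
\]
for all $g_1\in B_\rho(g,1)$ and $g_2\in G_g$. Moreover $|G_g|=\infty$, and for $r_2>r_1>r_o$,
\[
\big|\big(B_\rho(g,r_2)\setminus B_\rho(g,r_1)\big)\cap G_g\big|
=\kappa\,\big|B_\rho(g,r_2)\setminus B_\rho(g,r_1)\big|.
\]
\end{theorem}

The main result is the second one. Its proof below does not use the sector.

\begin{theorem}\label{thm1}
Let $1<p<\infty$, $w\in A_p(\G)$, $b\in L^1_{\rm loc}(\G)$ and $1\le j\le n$. Then $[b,R_j]$ is compact on $L^p_w(\G)$ if and only if $b\in\VMO(\G)$.
\end{theorem}

The harder implication is from compactness to $\VMO$. The proof in \cite{CDLW} follows Uchiyama and has two parts. First, $\VMO$ is characterised by the vanishing of the mean oscillation over small, large and distant balls, through a piecewise constant approximation on a covering of $\G$. Second, the failure of each of the three conditions is shown to contradict compactness. Later work, such as \cite{LL,CLLV,HOS,LLSW}, has streamlined the second part and extended it to two weights and to other spaces and operators. These papers take the three conditions as the definition of $\VMO$, so the first part is still required to reach Theorem \ref{thm1}.

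We dispense with both parts. Every $b\in\BMO$ is a local limit of functions $b_k\in C_0^\infty$ which are bounded in $\BMO$. The operators $[b_k,R_j]$ are compact and tend to $[b,R_j]$ in the weak operator topology. If the limit is also compact, then convex combinations of them converge \emph{in norm}. Since $\|[b,R_j]\|\approx\|b\|_{\BMO}$, the same combinations of the $b_k$ converge to $b$ in $\BMO$. Thus the hard half of the compactness theorem follows from the easy half and the boundedness theorem.

The tools are known. The fact about compact operators is due to Kalton \cite{K}. The closest earlier uses of such ideas that we know of are by Axler, Berg, Jewell and Shields \cite{ABJS}, who took convex combinations of compact Hankel operators to find best approximations in $H^\infty+C$, and by Perfekt \cite{P}, who derived distance formulas for spaces of $\VMO$ type from a bounded approximation hypothesis like our Lemma \ref{approx}. The norm equivalence is a case of \cite[Theorem 1.2]{DLLWW}. We reprove it by the conjugation method of \cite{CRW} and the median method of \cite{LOR,H}. Truncating a BMO function by a logarithm, and cutting the kernel near the diagonal when the symbol is smooth, are standard devices. Our contribution is to combine these tools so that the vanishing oscillation conditions never arise. Only the classical facts listed in Section \ref{S2} and textbook functional analysis are used without proof.

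Section \ref{S2} contains the preliminaries. In Section \ref{S3} we determine the sign of the kernel and prove Theorem \ref{thm0}. Theorem \ref{thm1} is proved in Section \ref{S4}.

\smallskip
\noindent{\bf Notation:} $A\lesssim B$ means $A\le CB$, where $C$ depends only on $\G$, $j$, $p$ and $w$ unless a subscript indicates more. We write $A\approx B$ if $A\lesssim B\lesssim A$. Functions may be complex-valued, $L^\infty_c$ is the space of bounded functions with compact support, and $\langle f,h\rangle=\int_\G fh$.

\section{Preliminaries on stratified Lie groups $\G$}\label{S2}

Our general reference is \cite{FS}. The group $\G$ has identity $0$, Haar measure $dx$ and dilations $\delta_t$. The left-invariant fields $X_1,\dots,X_n$ form a basis of the first layer of its Lie algebra, so $\delta_t\exp X_j=\exp(tX_j)$. Let $d$ be their Carnot--Carath\'eodory metric and put $|x|=d(x,0)$. This metric is left-invariant and homogeneous, its balls satisfy $|B(x,r)|=r^Q|B(0,1)|$, and every function in $C_0^\infty(\G)$ is Lipschitz for it. Theorem \ref{thm0} also involves a symmetric homogeneous norm $\rho$, smooth away from $0$. We put $\rho(x,y)=\rho(y^{-1}x)\approx d(x,y)$ and write $B_\rho$ for its balls. All other balls refer to $d$.

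We equip $\BMO(\G)$ with the seminorm
\[
\|b\|_*=\sup_B\frac1{|B|^2}\int_B\int_B|b(x)-b(y)|\,dx\,dy,
\]
which is within a factor $2$ of the usual one. The space $\VMO(\G)$ is the closure of $C_0^\infty(\G)$ for this seminorm. For $1<p<\infty$ and a weight $w$, put $w'=w^{1-p'}$. Then $w\in A_p(\G)$ means that
\[
[w]_{A_p}=\sup_B\frac{w(B)\,w'(B)^{p-1}}{|B|^p}<\infty .
\]
The dual of $L^p_w=L^p(w\,dx)$ under $\langle\cdot,\cdot\rangle$ is $L^{p'}_{w'}$, and $L^\infty_c$ is dense in both spaces.

We use the following classical facts.

\smallskip
\noindent{\bf (F1)} \emph{The kernel} \cite{F,FS}. The heat kernel $H$ of $e^{\Delta}$ is a positive Schwartz function with $H(x^{-1})=H(x)$. The formula $(-\Delta)^{-1/2}=\pi^{-1/2}\int_0^\infty\tau^{-1/2}e^{\tau\Delta}\,d\tau$, with the substitution $t=\tau^{-1/2}$, gives $K_j(x,y)=K_j(y^{-1}x)$, where
\begin{equation}\label{kernel}
K_j(x)=\frac2{\sqrt\pi}\int_0^\infty t^{Q-1}(X_jH)(\delta_tx)\,dt,\qquad x\ne0 .
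\end{equation}
This function is real, smooth and homogeneous of degree $-Q$. In particular $|K_j(x,y)|\lesssim d(x,y)^{-Q}$. The operator $R_j$ is a Calder\'on--Zygmund operator. It is bounded on $L^2$ and of weak type $(1,1)$, and up to a multiple of the identity it is given almost everywhere by the principal value integral with kernel $K_j$.

\smallskip
\noindent{\bf (F2)} \emph{Weights} \cite{ST,HPR,AV}. If $w\in A_p$, then $w'\in A_{p'}$, and $w^s\in A_p$ for some $s>1$. The Hardy--Littlewood maximal operator $M$ and $R_j$ are bounded on $L^p_w$, with norms controlled by $\G$, $p$ and an upper bound for $[w]_{A_p}$.

\smallskip
\noindent{\bf (F3)} \emph{The John--Nirenberg inequality} \cite{FS,ST}. There are $\gamma,C_0>0$ such that $|B|^{-1}\int_Be^{\gamma|b-b_B|}\le C_0$ whenever $\|b\|_*\le1$, where $b_B$ is the mean of $b$ over the ball $B$. In particular $\BMO\subset L^2_{\rm loc}$.

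\smallskip
By (F1), for $b\in L^1_{\rm loc}$ and $f\in L^\infty_c$ the commutator is defined almost everywhere, and
\begin{equation}\label{comm}
[b,R_j]f(x)={\rm p.v.}\int_\G\big(b(x)-b(y)\big)K_j(x,y)f(y)\,dy .
\end{equation}
We call it bounded, or compact, on $L^p_w$ if it extends from $L^\infty_c$ to such an operator.

\section{Lower bound for the Riesz kernel and proof of Theorem \ref{thm0}}\label{S3}

\begin{lemma}\label{sign}
There are $e\in\G$ with $\rho(e)=1$ and $\varepsilon,c>0$ such that for all $g\in\G$, $t>0$, $y\in B(g,\varepsilon t)$ and $x\in B(g\,\delta_te,\varepsilon t)$,
\[
d(x,y)\approx t,\qquad K_j(x,y)\le-c\,t^{-Q},\qquad K_j(y,x)\ge c\,t^{-Q}.
\]
\end{lemma}

\begin{proof}
The function $\phi(t)=H(\exp(tX_j))$ is a positive even Schwartz function on $\mathbb R$, and $\phi'(t)=(X_jH)(\exp(tX_j))$. By \eqref{kernel},
\[
K_j\big(\exp(\pm X_j)\big)=\pm\frac2{\sqrt\pi}\int_0^\infty t^{Q-1}\phi'(t)\,dt .
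\]
The integral equals $-(Q-1)\int_0^\infty t^{Q-2}\phi(t)\,dt$ if $Q\ge2$, and $-\phi(0)$ if $Q=1$. In both cases it is negative. Hence the dilate $e$ of $\exp X_j$ with $\rho(e)=1$ satisfies $K_j(e)<0<K_j(e^{-1})$. By continuity, the assertion holds for $g=0$ and $t=1$, with some $\varepsilon<|e|/4$ and $c>0$. The general case follows by dilation and left translation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0}]
Let $S=\{\rho=1\}$, which is a smooth hypersurface. Let $\Omega\subset B(e,\varepsilon)$ be a connected, relatively open neighbourhood of $e$ in $S$. Take any $r_o$ so large that $B_\rho(0,1)\subset B(0,\varepsilon r_o)$, and set
\[
G_g=\{g\,\delta_t\omega:\ t>r_o,\ \omega\in\Omega\}.
\]
This set is open and connected, and $\inf_{g'\in G_g}\rho(g,g')=r_o$. If $g_1\in B_\rho(g,1)$ and $g_2=g\,\delta_t\omega\in G_g$, then $g_1\in B(g,\varepsilon t)$ and $g_2\in B(g\,\delta_te,\varepsilon t)$. So Lemma \ref{sign} gives both kernel bounds. In polar coordinates, Haar measure is $t^{Q-1}\,dt\,d\sigma(\omega)$ for a finite measure $\sigma$ on $S$. This gives the remaining assertions with $\kappa=\sigma(\Omega)/\sigma(S)$, which is positive because $G_g$ is open and non-empty.
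\end{proof}

\section{Compactness of the Riesz transform commutator}\label{S4}

Fix $p$, $w$ and $j$ as in Theorem \ref{thm1}. We write $T=R_j$ and $K=K_j$, and denote the operator norm on $L^p_w$ by $\|\cdot\|$.

\begin{lemma}\label{approx}
Let $\|b\|_*\le1$. There are $b_k\in C_0^\infty(\G)$ such that $\|b_k\|_*\lesssim1$ and
\begin{equation}\label{weak}
\langle[b_k,T]f,h\rangle\longrightarrow\langle[b,T]f,h\rangle\qquad\text{for all }f,h\in L^\infty_c .
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may assume that $b$ is real. The function $\lambda(x)=\log|x|$ is in $\BMO$. Indeed, dilations change it by constants, so it is enough to consider balls $B(g,1)$. If $|g|\ge2$, then $\lambda$ varies by at most $\log3$ on this ball. Otherwise the ball lies in $B(0,3)$, where $\lambda$ is integrable.

Put $\lambda_k=\max(k-\lambda,0)$ and
\[
a_k=\max\big(-\lambda_k,\ \min(b,\lambda_k)\big).
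\]
Then $a_k$ has compact support, $|a_k|\le|b|$, and $a_k\to b$ almost everywhere. Hence $a_k\to b$ in $L^2_{\rm loc}$. Also
\[
|a_k(x)-a_k(y)|\le|b(x)-b(y)|+|\lambda(x)-\lambda(y)|,
\]
so $\|a_k\|_*\le1+\|\lambda\|_*$. Let $b_k(x)=\int\psi_k(y)a_k(y^{-1}x)\,dy$, where $0\le\psi_k\in C_0^\infty$ has integral $1$ and is supported so close to $0$ that $\|b_k-a_k\|_2<1/k$. Then $b_k\in C_0^\infty$ and $b_k\to b$ in $L^2_{\rm loc}$. Left translations preserve $\|\cdot\|_*$, so $\|b_k\|_*\le\|a_k\|_*$. Finally, since $T$ is bounded on $L^2$,
\[
|\langle[b-b_k,T]f,h\rangle|\lesssim\|f\|_2\|(b-b_k)h\|_2+\|(b-b_k)f\|_2\|h\|_2\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{norm}
For $b\in L^1_{\rm loc}(\G)$ we have $\|[b,T]\|\approx\|b\|_*$. In particular, one side is finite if and only if the other is.
\end{lemma}

\begin{proof}
As $K$ is real, \eqref{comm} lets us treat the real and imaginary parts of $b$ separately. So let $b$ be real.

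\emph{Lower bound.} Given $B=B(g,r)$, apply Lemma \ref{sign} with $t=r/\varepsilon$ and put $\widetilde B=B(g\,\delta_te,r)$. Then $-K(x,y)\gtrsim|B|^{-1}$ for $x\in\widetilde B$ and $y\in B$, and both balls lie in a ball $B^*$ with $|B^*|\lesssim|B|$. Let $m$ be a median of $b$ on $\widetilde B$, and set
\[
E=\{y\in B:b(y)>m\},\qquad F=\{x\in\widetilde B:b(x)\le m\}.
\]
Then $|F|\ge|B|/2$, and for almost every $x\in F$,
\[
[b,T]\chi_E(x)=\int_E\big(b(y)-b(x)\big)\big(-K(x,y)\big)\,dy\gtrsim\frac1{|B|}\int_B(b-m)_+ .
\]
Integrating over $F$ and using the $A_p$ condition, we get
\[
\int_B(b-m)_+\lesssim\langle[b,T]\chi_E,\chi_F\rangle
\le\|[b,T]\|\,w(B^*)^{1/p}w'(B^*)^{1/p'}\lesssim\|[b,T]\|\,|B| .
\]
The same argument for $-b$ and $-m$ bounds $\int_B(m-b)_+$. Hence $\|b\|_*\lesssim\|[b,T]\|$.

\emph{Upper bound.} By Lemma \ref{approx} and duality, it suffices to show that $\|[b,T]\|\lesssim1$ for real $b\in C_0^\infty$ with $\|b\|_*\le1$. By (F3), $[e^{\tau b}]_{A_p}\le C_0^p$ for real $\tau$ with $|\tau|\le\gamma\min(1,p-1)$. Take $s$ from (F2) and let $\eta=\gamma\min(1,p-1)/(ps')$. For complex $z$ with $|z|\le\eta$, H\"older's inequality gives
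\[
[w\,e^{pb\Re z}]_{A_p}\le[w^s]_{A_p}^{1/s}\,[e^{ps'b\Re z}]_{A_p}^{1/s'}\lesssim1 .
\]
Applying (F2) to this weight, we obtain $\|e^{zb}Te^{-zb}\|\lesssim1$ for $|z|\le\eta$. Since $b$ is bounded, $z\mapsto e^{zb}Te^{-zb}$ is an entire operator-valued function. Its derivative at $0$ is $[b,T]$, and Cauchy's estimate finishes the proof.
\end{proof}

\begin{lemma}\label{smooth}
If $b\in C_0^\infty(\G)$, then $[b,T]$ is compact on $L^p_w$.
\end{lemma}

\begin{proof}
The kernel $L(x,y)=(b(x)-b(y))K(x,y)$ satisfies $|L(x,y)|\lesssim_b d(x,y)^{1-Q}$. Summing over dyadic annuli, we see that the region $d(x,y)\le r$ contributes at most $C_b\,r\,Mf(x)$ to \eqref{comm}. By (F2) and letting $r\to0$, it suffices to prove that for each $r>0$ the operator $A$ with kernel $L_r=L\chi_{\{d(x,y)>r\}}$ is compact.

If $L_r(x,y)\ne0$, then $d(x,y)>r$ and one of $x,y$ lies in $\supp b$. Therefore $(1+|x|)(1+|y|)\lesssim_{b,r}d(x,y)$, and so
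\[
|L_r(x,y)|\lesssim_{b,r}u(x)u(y),\qquad u(x)=(1+|x|)^{-Q}.
\]
Since $u\lesssim M\chi_{B(0,1)}$, (F2) shows that $u\in L^p_w\cap L^{p'}_{w'}$. Let $f_k\to0$ weakly in $L^p_w$. Then $Af_k(x)\to0$ for every $x$, because $L_r(x,\cdot)\in L^{p'}_{w'}$. Moreover $|Af_k|\le Cu$ with $C$ independent of $k$. By dominated convergence, $Af_k\to0$ in $L^p_w$. As $L^p_w$ is reflexive, $A$ is compact.
\end{proof}

The last lemma is Kalton's \cite{K}. We include its proof.

\begin{lemma}\label{kalton}
Let $A,A_1,A_2,\dots$ be compact operators on a reflexive Banach space $Y$. Suppose that $\sup_k\|A_k\|<\infty$ and that $\langle A_kf,h\rangle\to\langle Af,h\rangle$ for all $f\in Y$ and $h\in Y^*$. Then $A$ is a norm limit of convex combinations of the $A_k$.
\end{lemma}

\begin{proof}
Let $Z$ be the product of the closed unit balls of $Y$ and $Y^*$, with their weak topologies. It is a compact Hausdorff space. For a compact operator $V$, define $\widehat V(f,h)=\langle Vf,h\rangle$ on $Z$. On the unit ball, $V$ is continuous from the weak to the norm topology, and
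\[
|\widehat V(f,h)-\widehat V(f_0,h_0)|\le\|Vf-Vf_0\|+|\langle Vf_0,h-h_0\rangle| .
\]
So $V\mapsto\widehat V$ is a linear isometry from the compact operators into $C(Z)$. The functions $\widehat A_k$ are uniformly bounded and converge pointwise to $\widehat A$. By the Riesz representation theorem and dominated convergence, they converge weakly in $C(Z)$. By Mazur's lemma, convex combinations of them converge uniformly to $\widehat A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
{\bf VMO implies compactness.} If $b\in\VMO(\G)$, then by Lemma \ref{norm} the operator $[b,T]$ is a norm limit of commutators with symbols in $C_0^\infty$. These are compact by Lemma \ref{smooth}, and hence so is $[b,T]$.

{\bf Compactness implies VMO.} Suppose that $[b,T]$ is compact. By Lemma \ref{norm}, $b\in\BMO(\G)$, and we may assume that $\|b\|_*\le1$. Take $b_k$ from Lemma \ref{approx}. The operators $[b_k,T]$ are compact by Lemma \ref{smooth} and uniformly bounded by Lemma \ref{norm}. By density, \eqref{weak} therefore holds for all $f\in L^p_w$ and $h\in L^{p'}_{w'}$. Given $\epsilon>0$, Lemma \ref{kalton} provides a finite convex combination $\varphi=\sum_k\theta_kb_k\in C_0^\infty(\G)$ such that, by Lemma \ref{norm} once more,
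\[
\|b-\varphi\|_*\lesssim\|[b-\varphi,T]\|=\Big\|[b,T]-\sum_k\theta_k[b_k,T]\Big\|<\epsilon .
\]
Hence $b\in\VMO(\G)$.
\end{proof}

\end{document}
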